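# Left-symmetric bialgebras from one triangular matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai proved that left-symmetric bialgebras are equivalent to para-Kähler Lie algebras. We give a short, self-contained proof over any field. The bialgebra axioms are the blocks of one commutator identity for triangular $2\times2$ operator matrices and of its mirror image. Block-diagonalising the same matrices proves Bai's coboundary criterion for an arbitrary tensor $r$, without computing an associator. The basic results on the $S$-equation, $\mathcal O$-operators and the symplectic double follow in a few lines each.

## 1. The theorem

All spaces are finite-dimensional over an arbitrary field. Throughout, $x,y,z\in A$, $a,b\in A^*$ and $u,v,w\in D=A\oplus A^*$. For an endomorphism $f$, we write $f^*$ for *minus* its transpose. The map $f\mapsto f^*$ is injective and preserves commutators.

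For a bilinear product put $L_xy=xy=R_yx$ and $\operatorname{ad}_xy=[x,y]=xy-yx$. The product is **left-symmetric** if $[L_x,L_y]=L_{[x,y]}$. The cyclic sum of $([L_x,L_y]-L_{[x,y]})z$ equals the cyclic sum of $[x,[y,z]]$. Hence the commutator of a left-symmetric product defines a Lie algebra $\mathfrak g(A)$.

Identify $A\otimes A$ with $\operatorname{Hom}(A^*,A)$ by $(p\otimes q)(a)=\langle a,p\rangle q$. For $t\in A\otimes A$ put
$$x.t:=(L_x\otimes1+1\otimes\operatorname{ad}_x)\,t=\operatorname{ad}_x\circ\, t-t\circ L_x^*. \tag{1}$$
We use the same conventions with $A$ and $A^*$ exchanged.

Suppose that $A$ and $A^*$ both carry bilinear products. Their transposes $\alpha:A\to A\otimes A$ and $\beta:A^*\to A^*\otimes A^*$ are defined by $\langle\alpha(x),a\otimes b\rangle=\langle x,ab\rangle$ and $\langle\beta(a),x\otimes y\rangle=\langle a,xy\rangle$. Equivalently,
$$\alpha(x)a=-L_a^*x,\qquad \beta(a)x=-L_x^*a. \tag{2}$$
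The pair $(A,A^*)$ is a **left-symmetric bialgebra** if both products are left-symmetric and $\alpha,\beta$ are cocycles:
$$\alpha([x,y])=x.\alpha(y)-y.\alpha(x),\qquad \beta([a,b])=a.\beta(b)-b.\beta(a).$$
A homomorphism of bialgebras is an algebra homomorphism whose transpose is also one.

A **para-Kähler Lie algebra** is a Lie algebra with a nondegenerate alternating form $\omega$ and a vector space decomposition $\mathfrak g^+\oplus\mathfrak g^-$ into isotropic (hence Lagrangian) subalgebras, such that
$$d\omega(u,v,w):=\omega([u,v],w)+\omega([v,w],u)+\omega([w,u],v)=0.$$
Isomorphisms must preserve the bracket, the form and each summand.

Given any products on $A$ and $A^*$, equip $D$ with the form $\omega(x+a,y+b)=\langle a,y\rangle-\langle b,x\rangle$ and the alternating bracket
$$[x,y]=xy-yx,\qquad [a,b]=ab-ba,\qquad [x,a]=L_x^*a-L_a^*x. \tag{3}$$

**Theorem 1** (Bai [1, Theorems 2.5, 3.8, 4.1 and Propositions 4.2, 4.3]). *For bilinear products on $A$ and $A^*$, the following are equivalent.*

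1. *$(A,A^*)$ is a left-symmetric bialgebra.*
2. *With the bracket (3), $(D,A,A^*,\omega)$ is a para-Kähler Lie algebra.*
3. *Both products are left-symmetric, and $(\mathfrak g(A),\mathfrak g(A^*),L^*,L^*)$ is a matched pair of Lie algebras.*
4. *$(A,A^*,\operatorname{ad}^*,-R^*,\operatorname{ad}^*,-R^*)$ is a matched pair of left-symmetric algebras.*

*Every para-Kähler Lie algebra is isomorphic to one obtained in this way. Two bialgebras are isomorphic if and only if their para-Kähler Lie algebras are.*

Matched pairs are recalled in Section 4. They play no part in our proof of the main equivalence $1\Leftrightarrow2$.

## 2. Previous proofs, and what is new

Bai [1] passes from para-Kähler Lie algebras to matched pairs using a structure theorem from his earlier work. He then compares the matched-pair identities with the cocycle conditions in structure constants. His coboundary criterion (Theorem 2 below) rests on two long expansions [1, Propositions 5.1, 5.3].

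The simplest earlier treatment I know is that of Benayadi and Boucetta [2, Section 3]. They introduce the Levi-Civita product on $D$, compute its curvature, and use the Bianchi identity to turn the Jacobi identity into a symmetry of that curvature. A further direct computation identifies this symmetry with the cocycle conditions. For the coboundary criterion they expand the associator of $A^*$ and compare it with the expanded action of $\mathfrak g(A)$ on $[[r,r]]$.

Their method is extended to $k$-para-Kähler algebras in [3]. Recently Liu, Bai and Guo [4] recovered the equivalence within a general theory of Manin triples, again by way of matched pairs.

The theorems in this paper are Bai's. **What is new is their proofs**, which remove the computations just described.

* **The equivalence.** The operator $[x,\cdot\,]$ on $D$ is triangular, and its corner is $\alpha(x)$. One matrix commutator displays left-symmetry and the cocycle condition as two blocks of the Jacobi identity. This proves both directions at once. There is no connection, curvature or basis, and no intermediate compatibility condition to translate.
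* **The coboundary criterion.** Its two conditions are the two components of the equivariance of a single bilinear map. The associator of $A^*$ and the cocycle condition for $\beta$ are never expanded.

Several ingredients are known. The correspondence between triangular representations and 1-cocycles is classical. The cocycle viewpoint on complementary subalgebras is familiar from Lie bialgebras [5], as is the description of coboundaries by invariant complements; see [6]. The map $\Delta$ below, its equality with $[[r,r]]$, and the reading of Bai's two conditions as invariance conditions appear in [2]. The substitution $a\mapsto a-ra$ also appears there, for a special class of $r$, to describe the Lie algebra *after* the criterion has been proved. Here it proves the criterion. Formula (7) is Chu's [7].

No result from these sources is assumed below.

## 3. Proof of the main equivalence

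Exchanging $A$ and $A^*$ preserves (3), exchanges $\alpha$ and $\beta$, and changes the sign of $\omega$. Every statement therefore has a mirror image with the same proof.

### Step 1. The brackets (3) are exactly those for which $\omega$ is closed

Take any alternating bracket on $D$ under which $A$ and $A^*$ are closed. We do not assume the Jacobi identity. By transposing its two components, the mixed bracket can be written as $[x,a]=L_x^*a-L_a^*x$ for unique bilinear products on $A$ and $A^*$.

By isotropy, $d\omega$ vanishes on three elements of the same summand. Moreover,
$$d\omega(x,y,a)=\langle a,\;xy-yx-[x,y]\rangle .$$
Together with its mirror image, this shows that $d\omega=0$ if and only if the bracket is (3).

### Step 2. The Jacobi identity is the list of bialgebra axioms

Give $D$ the bracket (3), put $M_u=[u,\cdot\,]$, and let
$$J(u,v,w)=([M_u,M_v]-M_{[u,v]})\,w=[u,[v,w]]+[v,[w,u]]+[w,[u,v]].$$
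This is an alternating trilinear map.

**Lemma.** *The following are equivalent:*

* *$A$ is left-symmetric and $\alpha$ is a cocycle;*
* *$J(A,A,A^*)=0$;*
* *$J(A,A,D)=0$.*

*Proof.* By (2) and (3), on $D=A\oplus A^*$ we have
$$M_x=\begin{pmatrix}\operatorname{ad}_x&\alpha(x)\\0&L_x^*\end{pmatrix}. \tag{4}$$
Multiplying matrices and using (1) gives
$$[M_x,M_y]-M_{[x,y]}=\begin{pmatrix}[\operatorname{ad}_x,\operatorname{ad}_y]-\operatorname{ad}_{[x,y]}&\;x.\alpha(y)-y.\alpha(x)-\alpha([x,y])\\[2pt]0&\big([L_x,L_y]-L_{[x,y]}\big)^*\end{pmatrix}. \tag{5}$$
The second column vanishes for all $x,y$ exactly when $A$ is left-symmetric and $\alpha$ is a cocycle. The first column then vanishes too, because $\mathfrak g(A)$ is a Lie algebra. ∎

Among any three elements of $A\cup A^*$, two lie in the same summand. So $J=0$ if and only if $J(A,A,D)=0$ and $J(A^*,A^*,D)=0$. By the Lemma and its mirror image, these are exactly the four bialgebra axioms. With Step 1, this proves $1\Leftrightarrow2$.

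### Step 3. Classification

Given a para-Kähler Lie algebra, put $A=\mathfrak g^+$ and identify $\mathfrak g^-$ with $A^*$ by $a\mapsto\omega(a,\cdot)|_A$. The form becomes the standard form on $D$. By Step 1 the bracket is (3) for a unique pair of products, and by Step 2 this pair is a bialgebra.

The linear isomorphisms $A\oplus A^*\to B\oplus B^*$ that preserve the summands and the form are exactly the maps $\varphi\oplus(\varphi^t)^{-1}$, with $\varphi:A\to B$ invertible. By (3), the bracket and the two products determine each other using only the pairing. So such a map preserves the bracket if and only if it preserves both products, that is, if and only if $\varphi$ is a bialgebra isomorphism. ∎

## 4. The matched-pair formulations

Let two Lie algebras $A,B$ operate bilinearly on each other by maps $\rho$. They form a **matched pair** if $[x,a]=\rho_xa-\rho_ax$, for $x\in A$ and $a\in B$, extends their brackets to a Lie bracket on $A\oplus B$.

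Similarly, two left-symmetric algebras with left and right operations $\ell,m$ on each other form a matched pair if
$$x*a=\ell_xa+m_ax,\qquad a*x=\ell_ax+m_xa$$
extends their products to a left-symmetric product. The identities listed in [1] are these definitions written in components, as the Appendix shows.

By definition, condition 3 implies $J=0$, and it follows from conditions 1 and 2. So it is equivalent to them.

Condition 4 says that the product
$$x*y=xy,\quad a*b=ab,\quad x*a=\operatorname{ad}_x^*a-R_a^*x,\quad a*x=\operatorname{ad}_a^*x-R_x^*a \tag{6}$$
is left-symmetric. Its commutator is (3), since $\operatorname{ad}+R=L$. It also satisfies
$$\omega(u*v,w)=-\omega(v,[u,w]). \tag{7}$$
By symmetry it suffices to check this for $u=x$. For $(v,w)=(y,z),(y,b),(a,y),(a,b)$, both sides equal, respectively,
$$0,\qquad-\langle b,xy\rangle,\qquad-\langle a,[x,y]\rangle,\qquad-\langle x,ba\rangle.$$

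Thus left $*$-multiplication by $u$ is minus the $\omega$-adjoint of $M_u$. Taking minus the adjoint is injective and preserves commutators. Hence $*$ is left-symmetric if and only if $[M_u,M_v]=M_{[u,v]}$ for all $u,v$, that is, $J=0$. This completes the proof of Theorem 1. ∎

## 5. The coboundary criterion

Let $A$ be left-symmetric, let $r=\sum_ip_i\otimes q_i\in A\otimes A$, and let $\sigma$ be the flip of $A\otimes A$. Following [1], put
$$P(x)=L_x\otimes1+1\otimes L_x,\qquad Q(x)=P(x)\otimes1+1\otimes1\otimes\operatorname{ad}_x,$$
$$\begin{aligned}{}[[r,r]]={}&\sum_{i,k}\big(p_ip_k\otimes q_k+p_k\otimes[p_i,q_k]-q_k\otimes p_ip_k-[p_i,q_k]\otimes p_k\big)\otimes q_i\\&-\sum_{i,k}p_i\otimes p_k\otimes[q_i,q_k].\end{aligned} \tag{8}$$

**Theorem 2** (Bai [1, Theorem 5.4]). *Give $A^*$ the product whose transpose is $\alpha(x)=x.r$. Then $(A,A^*)$ is a left-symmetric bialgebra if and only if, for all $x,y\in A$,*

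(a) $\big(P(xy)-P(x)P(y)\big)(r-\sigma r)=0$,

(b) $Q(x)[[r,r]]=0$.

*Proof.* Since (1) is a representation of $\mathfrak g(A)$, the map $\alpha$ is a cocycle. By the Lemma, $J(A,A,D)=0$. By its mirror image, $(A,A^*)$ is a bialgebra if and only if $J(A,A^*,A^*)=0$.

Define $j:A^*\to D$ by $ja=a-ra$. Since $\alpha(x)=\operatorname{ad}_xr-rL_x^*$, formula (4) gives
$$[x,ja]=j(L_x^*a). \tag{9}$$
So $D=A\oplus jA^*$ is the direct sum of the $\mathfrak g(A)$-modules $(A,\operatorname{ad})$ and $(A^*,L^*)$. As $ja-a\in A$ and $J(A,A,D)=0$,
$$J(x,a,b)=J(x,ja,jb)=[x,[ja,jb]]-[jL_x^*a,jb]-[ja,jL_x^*b].$$
Therefore *$(A,A^*)$ is a bialgebra if and only if the map $a\otimes b\mapsto[ja,jb]$ is $\mathfrak g(A)$-equivariant.*

To find its two components, expand $j[a,b]+r[a,b]=[a,b]=[ja+ra,\,jb+rb]$ using (9). This gives $[ja,jb]=jN(a,b)+\Delta(a,b)$, where
$$N(a,b)=[a,b]-L_{ra}^*b+L_{rb}^*a,\qquad \Delta(a,b)=r[a,b]-[ra,rb]. \tag{10}$$

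*The map $N$ is equivariant if and only if (a) holds.* From $\alpha(y)=P(y)r-(1\otimes R_y)r$ we get $\langle ab-L_{ra}^*b,\,y\rangle=\langle P(y)r,\,a\otimes b\rangle$. Antisymmetrising in $a,b$ gives
$$\langle N(a,b),y\rangle=\langle P(y)(r-\sigma r),\,a\otimes b\rangle. \tag{11}$$
So $N$ is the transpose of the map $y\mapsto P(y)(r-\sigma r)$ from $(A,L)$ to $(A\otimes A,P)$. Condition (a) says precisely that this map is equivariant.

*The map $\Delta$ is equivariant if and only if (b) holds.* The first sum in (8) is $\sum_i(1-\sigma)\alpha(p_i)\otimes q_i$. Contracting the first two factors of (8) with $a\otimes b$ therefore gives
$$\sum_i\langle[a,b],p_i\rangle q_i-[ra,rb]=\Delta(a,b).$$
So $[[r,r]]=\Delta$ in $A^{\otimes3}=\operatorname{Hom}(A^*\otimes A^*,A)$, and $Q$ is the natural action on this space of maps. ∎

## 6. The $S$-equation and the double

For symmetric $r$, the **$S$-equation** is $[[r,r]]=0$. For a representation $(\rho,V)$ of a Lie algebra $\mathfrak h$, an **$\mathcal O$-operator** is a linear map $T:V\to\mathfrak h$ such that
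$$[Tv,Tw]=T\big(\rho(Tv)w-\rho(Tw)v\big)\qquad(v,w\in V).$$

**Corollary 3** ([1, Proposition 6.1, Theorems 6.3, 6.6]). *Let $A$ be left-symmetric and let $r\in A\otimes A$ be symmetric. Then $r$ solves the $S$-equation if and only if it is an $\mathcal O$-operator for $L^*$. In that case it defines a left-symmetric bialgebra, hence a para-Kähler Lie algebra. If $r$ is invertible, the $S$-equation is equivalent to the 2-cocycle identity*
$$\mathcal B([x,y],z)=\mathcal B(x,yz)-\mathcal B(y,xz)\qquad\text{for }\ \mathcal B(x,y)=\langle r^{-1}x,y\rangle.$$

*Proof.* By (11), $N=0$. So by (10), the equation $\Delta=0$ reads $[ra,rb]=r(L_{ra}^*b-L_{rb}^*a)$. When it holds, Theorems 2 and 1 apply. If $r$ is invertible, put $x=ra$ and $y=rb$, apply $r^{-1}$, and pair with $z$. ∎

**Corollary 4** ([1, Theorem 6.9]). *Let $T:V\to\mathfrak h$ be an $\mathcal O$-operator. Then $A=T(V)\oplus V^*$ is left-symmetric under*
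$$(Tv+\xi)(Tw+\eta)=T(\rho(Tv)w)+\rho(Tv)^*\eta .$$
*If $T$ is viewed in $V^*\otimes T(V)\subset A\otimes A$, then $r=T+\sigma T$ solves the $S$-equation.*

*Proof.* The defining identity shows that $T(V)$ is a Lie subalgebra whose action on $V$ preserves $\ker T$. Hence $T(V)\cong V/\ker T$ is a $T(V)$-module, $T$ is a module map, and the product is well defined.

The projection $A\to T(V)$ takes commutators to brackets. Left multiplication is this projection followed by the representation of $T(V)$ on $T(V)\oplus V^*$. So $A$ is left-symmetric.

Since $T$ is a module map, $P(x)T=0$ for all $x\in A$. Hence $P(x)r=0$, that is, $rL_x^*=L_xr$. Therefore $r(L_{ra}^*b-L_{rb}^*a)=(ra)(rb)-(rb)(ra)$, and Corollary 3 applies. ∎

**Corollary 5** (the symplectic double, [1, Theorem 5.5]). *Let $(A,A^*)$ be a left-symmetric bialgebra, and let $r=\sum_ie_i\otimes e^i\in D\otimes D$ for dual bases of $A$ and $A^*$. Then $\alpha_D(u)=u.r$ makes $(D,*)$ a left-symmetric bialgebra, and the inclusions of $A$ and $A^*$ are bialgebra homomorphisms.*

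*Proof.* Write $L^D,R^D$ for the multiplication operators of (6). Identify $D$ with $D^*$ by $u\mapsto\omega(u,\cdot)$, so that elements of $D\otimes D$ become endomorphisms of $D$. By (7), $(L_u^D)^*$ becomes $M_u$. Also $r(x+a)=a$ and $(\sigma r)(x+a)=-x$, so $r-\sigma r=\mathrm{id}$.

By (1), $\alpha_D(u)=M_ur-rM_u$. By (4) and its mirror image,
$$\alpha_D(x)(y+b)=\alpha(x)b,\qquad \alpha_D(a)(y+b)=-\beta(a)y.$$
Under our identification, these say that $\alpha_D(x)=\alpha(x)$ and $\alpha_D(a)=\beta(a)$ as tensors. So both inclusions and their transposes preserve products.

As a map $D^*\to D$, the tensor $r$ is the restriction $D^*\to A^*$ followed by the inclusion $A^*\to D$. It therefore preserves products, so $\Delta=0$ and (b) holds.

Finally, $P(u)t=L_u^Dt-tM_u$, so $P(w)(r-\sigma r)=L_w^D-M_w=R_w^D$. Condition (a) thus reads $R^D_{u*w}=L_u^DR_w^D-R_w^DM_u$. Evaluated at $v$, this is
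$$v*(u*w)=u*(v*w)-[u,v]*w,$$
which is the left-symmetry of $*$. Theorem 2 finishes the proof. ∎

## Appendix. Matched pairs in components

This appendix only checks that the definitions in Section 4 agree with those in [1]. Let $x,y\in A$ and $a\in B$.

For Lie algebras, the two components of $J(x,y,a)=0$ are
$$\rho_{[x,y]}=[\rho_x,\rho_y],\qquad \rho_a[x,y]=[\rho_ax,y]+[x,\rho_ay]-\rho_{\rho_xa}y+\rho_{\rho_ya}x.$$
With their mirror images, these are the two representation conditions and [1, (2.17), (2.18)].

For left-symmetric algebras, put $\rho=\ell-m$. The identity $[u,v]*w=u*(v*w)-v*(u*w)$ is alternating in $u,v$. Up to mirror images, its only mixed cases are therefore $(x,y,a)$ and $(x,a,y)$. Their components are, respectively,
$$\ell_{[x,y]}=[\ell_x,\ell_y],\qquad m_a[x,y]=x(m_ay)+m_{\ell_ya}x-y(m_ax)-m_{\ell_xa}y,$$
$$m_y\rho_x=\ell_xm_y-m_{xy},\qquad \ell_{\rho_xa}y-(\rho_ax)y=x(\ell_ay)+m_{m_ya}x-\ell_a(xy).$$
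With their mirror images, these are the bimodule axioms [1, (3.1), (3.2)] and the conditions [1, (3.6)–(3.9)].
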